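\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}
\begin{center}
{\LARGE\bf An upper bound on T-violation in $K_{\mu3}$ decay in the two-Higgs
doublet model with spontaneous CP violation\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.8cm}
\centerline{\bf Abstract}
\vspace{.5cm}

We bound the transverse muon polarization in $K^+_{\mu3}$ decay in the
two-Higgs doublet model with spontaneous CP violation. The down-type Yukawa
couplings are flavor diagonal, while those of the up-type quarks and leptons
are arbitrary real matrices. Sum rules that follow from CP invariance, combined
with unitarity and CP-conserving $B$ and $D$ data, give
$|{\rm Im}\,\xi|\leq 9\times10^{-4}+(23\ {\rm GeV}/m_H)^2$ at tree level, with
all cancellations among Yukawa couplings allowed. This is stronger than the
direct experimental limit for charged Higgs masses $m_H>190$ GeV.

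\newpage

The component $P^\perp_\mu$ of the muon spin normal to the decay plane in
$K^+\to\pi^0\mu^+\nu_\mu$ ($K^+_{\mu3}$) is odd under time reversal [1]. It
measures the imaginary part of the form factor ratio $\xi=f_-/f_+$. Final state
interactions in the Standard Model (SM) contribute less than $10^{-5}$ [2],
which leaves a wide range in which to look for a CP-violating scalar exchange.

The KEK-E246 experiment [3] found
\begin{equation}
|{\rm Im}\,\xi|<1.6\times10^{-2}\qquad(90\%\ {\rm CL}).\label{kek}
\end{equation}
This is still the limit used for the imaginary part of the scalar
$s\to u\mu\nu$ coupling [4].

The polarization has been studied with leptoquarks and with three Higgs
doublets [1,5]. Godina Nava [6] computed it in a two-doublet model with
spontaneous CP violation. He treated the Yukawa couplings as free parameters,
fixed their size from $K_{e3}$ data and $e$--$\mu$ universality, and found
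$\overline{P^\perp_\mu}\simeq0.11\sin2\delta$, with $\delta$ an unknown phase.
In a later study of two-doublet models with flavor-changing couplings, the
strongest constraint on this interaction came from the $K_{\mu3}$ measurement
itself [7]. More recently, Nierste, Tabet and Ziegler [8] and Mondal and Yagyu
[9] have shown how spontaneous breaking restricts the scalar masses and Yukawa
matrices. Limits on individual couplings from $B$ and $D$ mesons can be found
in Ref. [10].

In this report we derive an upper bound on $P^\perp_\mu$ in the model of
Ref. [6] that depends on the charged Higgs mass alone. There are two new steps.
The first is a sum rule that removes the flavor-diagonal coupling of the $u$
quark, which the $D$ meson data do not probe. The second is an inequality
showing that $D^0\to\mu^+\mu^-$ and $D^0$--$\bar D^0$ mixing cannot both be
hidden by cancellations. To our knowledge, no texture-independent bound below
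Eq.~(\ref{kek}) has been given before for this model.

The Yukawa interactions are
\begin{equation}
-{\cal L}_Y=\sum_{a=1,2}\left(\bar QY^d_a\Phi_ad_R+\bar QY^u_a\tilde\Phi_au_R
+\bar LY^e_a\Phi_ae_R\right)+{\rm h.c.}
\end{equation}
The $3\times3$ matrices $Y^f_a$ and the parameters of the scalar potential are
real. We make three assumptions.
\begin{itemize}
\item[(a)] $Y^d_1$ and $Y^d_2$ are diagonal in a common real basis. This covers
the choice $\Gamma'=0$ of Ref. [6] and the scenarios of Refs. [8,9].
\item[(b)] The three neutral scalar masses lie between 125 and 545 GeV. This is
the range allowed by unitarity when the observed boson is the lightest of them,
in which case also $m_H\leq435$ GeV [8].
\item[(c)] The tree-level $s$-wave amplitudes for scalar scattering satisfy
$|a_0|\leq1/2$.
\end{itemize}
We work at tree level with leading-logarithmic QCD running, and we neglect
neutrino masses.

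A hypercharge transformation makes the real and imaginary parts of the vector
$(\langle\Phi_1^0\rangle,\langle\Phi_2^0\rangle)$ orthogonal. A real orthogonal
transformation of the doublets then brings it to the form
$v(\cos\beta,i\sin\beta)$, with $v=174$ GeV and $0<\beta\leq\pi/4$. Define
\begin{equation}
\Phi_1=\cos\beta\,H_1+\sin\beta\,H_2,\qquad
\Phi_2=i(\sin\beta\,H_1-\cos\beta\,H_2),
\end{equation}
so that $H_1=(0,v+\phi_1/\sqrt2)$ and $H_2=(H^+,(\phi_2+i\phi_3)/\sqrt2)$ in
the unitary gauge. Let $M_f/v$ and $N_f/v$ be the Yukawa matrices of $H_1$ and
$H_2$. Then $M_f=v(Y^f_1\cos\beta\pm iY^f_2\sin\beta)$ and
$N_f=v(Y^f_1\sin\beta\mp iY^f_2\cos\beta)$, with the lower signs for $f=u$.
Every complex mass matrix $M_f$ can therefore occur, and it fixes $N_f$:
\begin{equation}
N_f=\frac{M_f^*-M_f\cos2\beta}{\sin2\beta}.\label{N}
\end{equation}
Equivalent relations appear in Refs. [8,9].

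We write $\hat N_f$ for $N_f$ in the fermion mass basis. By (a),
$\hat N_d={\rm diag}(\zeta_jm_j)$ with $j=d,s,b$. We also set
$(\hat N_e)_{\mu\mu}=\zeta_\mu m_\mu$ and $Z=|\zeta_\mu|$. No matrix element of
$M_e^*$ between unit vectors exceeds $m_\tau$ in modulus, so Eq.~(\ref{N})
gives
\begin{equation}
|\zeta_j|\leq\frac{1+\cos2\beta}{\sin2\beta}=\cot\beta,\qquad
Z\leq\frac{m_\tau/m_\mu+1}{\sin2\beta}=\frac{17.82}{\sin2\beta}.\label{Z}
\end{equation}
In the basis (a) we have $M_u=V^\dagger{\rm diag}(m_u,m_c,m_t)U^\dagger$. Here
$V$ is the Cabibbo-Kobayashi-Maskawa matrix in an unspecified phase convention,
and $U$ is unitary. The couplings of $u_R$ to $H^-$ and the left-handed quarks
$d_j$ are
\begin{equation}
g_j\equiv(N_uU)_{ju}=\frac1{\sin2\beta}\Big(\sum_{i=u,c,t}V_{ij}m_iw_i
-V_{uj}^*m_u\cos2\beta\Big),\label{g}
\end{equation}
where $w_i=(U^TU)_{iu}$ is a unit vector.

Exchange of $W^+$ and $H^+$ produces the interaction
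\begin{align}
{\cal L}_{\rm eff}={}&-\frac{V_{uj}^*}{v^2}(\bar d_j\gamma^\alpha P_Lu)
(\bar\nu_\mu\gamma_\alpha P_L\mu)\nonumber\\
&+\frac{\zeta_\mu m_\mu}{v^2m_H^2}\,
[\bar d_j(V_{uj}^*\zeta_j^*m_jP_L-g_jP_R)u]\,(\bar\nu_\mu P_R\mu)+{\rm h.c.}
\label{Leff}
\end{align}
Amplitudes with $\nu_e$ or $\nu_\tau$ do not interfere with these and only add
to the rates. Let $t=(p_K-p_\pi)^2$, $\Delta=m_K^2-m_\pi^2$ and
$f_0=f_++tf_-/\Delta$. The divergence of the vector current gives
$\langle\pi|\bar su|K\rangle=-\Delta f_0/(m_s-m_u)$. As usual [11], the scalar
term then amounts to a shift of $\xi$:
\begin{equation}
\xi=\xi_{SM}+\frac{f_0}{f_+}\,r,\qquad
r=\frac{\Delta}{m_H^2}\,\zeta_\mu\,\frac{g_s/V_{us}^*-\zeta_s^*m_s}{m_s-m_u}.
\label{r}
\end{equation}
We take $f_{+,0}\propto1+\lambda_{+,0}\,t/m_{\pi^+}^2$ with $\lambda_+=0.030$
and $\lambda_0=0.015$. Then $0.91<f_0/f_+<1$ in the physical region, and so
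$|{\rm Im}\,\xi|\leq|r|$.

In the kaon rest frame, and up to the choice of orientation of the decay plane,
the polarization is [12]
\begin{equation}
P^\perp_\mu=\frac{m_Km_\mu|\vec p_\pi\times\vec p_\mu|}{\Phi}\,{\rm Im}\,\xi .
\end{equation}
The Dalitz density is proportional to $f_+^2\Phi$, where
\begin{align}
\Phi={}&2(p_K\cdot p_\mu)(p_K\cdot p_\nu)-m_K^2\,p_\mu\cdot p_\nu\nonumber\\
&+m_\mu^2\left[{\rm Re}(\xi-1)\,p_K\cdot p_\nu
+\tfrac14|\xi-1|^2p_\mu\cdot p_\nu\right].
\end{align}
We average over decays with this weight. At fixed $t$, with $p=|\vec p_\pi|$
and $\rho=m_\mu^2/t$, one has
$\int dE_\mu|\vec p_\pi\times\vec p_\mu|=\frac\pi8p^2\sqrt t\,(1-\rho)^2$. To
first order in $r$,
\begin{align}
\overline{P^\perp_\mu}&=\frac{3\pi m_\mu}{8m_K}\,
\frac{\int dt\,(1-\rho)^2p^2\sqrt t\,f_+f_0}
{\int dt\,(1-\rho)^2\left[(1+\frac\rho2)p^3f_+^2
+\frac38\rho\,p\,f_0^2\Delta^2/m_K^2\right]}\;{\rm Im}\,r\nonumber\\
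&\simeq0.21\,{\rm Im}\,r.\label{avg}
\end{align}
In units $m_K=f_+(0)=1$ the two integrals are $0.0113$ and $0.0133$.

It remains to bound $r$. The quark masses and the entries of $N_{u,d}$ run with
a common QCD factor, and we quote all of them at 2 GeV. We use the rounded
central values [13] $m_u=2.16$ MeV, $m_s=93$ MeV, $m_c=1.095$ GeV, $m_b=5.0$
GeV, $f_D=212$ MeV, $f_B=190$ MeV, $|V_{ud}|=|V_{cs}|=0.974$,
$|V_{us}|=|V_{cd}|=0.225$, $|V_{cb}|=0.042$ and $|V_{ub}|=0.0038$. The numerical
coefficients below inherit uncertainties of a few percent from these inputs.

Equation (\ref{g}) and the unitarity of $V$ give two sum rules,
\begin{equation}
\Big|\sum_jV_{uj}^*g_j\Big|\leq m_u\cot\beta,\qquad
\Big|\sum_jV_{cj}^*g_j\Big|\leq\frac{m_c+m_u}{\sin2\beta}.\label{sum}
\end{equation}
They hold because CP is broken spontaneously. In addition, $\hat N_u=VN_uU$
implies $\sum_jV_{cj}g_j=(\hat N_u)_{cu}$. Define
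\begin{equation}
C=\min\left\{|(\hat N_u)_{cu}|,\ \frac{1.1\ {\rm GeV}}{\sin2\beta}\right\}.
\label{C}
\end{equation}
Whatever the phases in $V$, the triangle inequality gives
\begin{align*}
|V_{ud}g_d|&\leq|V_{us}g_s|+|V_{ub}g_b|+m_u\cot\beta,\\
|V_{cs}g_s|&\leq|V_{cd}g_d|+|V_{cb}g_b|+C.
\end{align*}
Eliminating $|g_d|$, we obtain
\begin{equation}
|g_s|\leq1.085\,C+0.047\,|g_b|+0.26\,m_u\cot\beta.\label{gs}
\end{equation}

The coupling $g_b$ enters $B^+\to\mu^+\nu$ multiplied by the same $\zeta_\mu$.
By Eq.~(\ref{Leff}), the SM amplitude acquires a factor $1+r_B$, with
\begin{equation}
r_B=-\frac{m_B^2}{m_H^2}\,\zeta_\mu\Big(\zeta_b^*+\frac{g_b}{V_{ub}^*m_b}\Big).
\end{equation}
The SM branching ratio is $4.1\times10^{-7}$ for our inputs, and the 90\% CL
limits [14] lie below $9\times10^{-7}$. Hence $|1+r_B|<1.5$, so that $|r_B|<2.5$
for any phase, and
\begin{equation}
Z|g_b|\leq|V_{ub}|m_b\Big(2.5\,\frac{m_H^2}{m_B^2}+Z\cot\beta\Big).\label{gb}
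\end{equation}
We insert Eqs.~(\ref{Z}), (\ref{gs}) and (\ref{gb}) in Eq.~(\ref{r}) and use
$\Delta/[|V_{us}|(m_s-m_u)]=11.03$ GeV. This gives
\begin{equation}
|r|\leq9\times10^{-4}+\frac W{m_H^2},\qquad
W=(12\ {\rm GeV})\,ZC+(0.25\ {\rm GeV}^2)\,Z\cot\beta.\label{master}
\end{equation}

To bound $ZC$ we turn to the neutral scalars. Let ${\cal M}$ be the squared-mass
matrix of $(\phi_1,\phi_2,\phi_3)$. Let $m_2^{-2}\geq m_3^{-2}$ be the
eigenvalues of the $(\phi_2,\phi_3)$ block of ${\cal M}^{-1}$. By eigenvalue
interlacing, $m_2$ and $m_3$ lie in the range (b). They are physical masses if
$\phi_1$ does not mix, but we do not assume this. Define
\begin{equation}
\frac1{m_2^2}=\frac{1+k}{\bar m^2},\qquad\frac1{m_3^2}=\frac{1-k}{\bar m^2},
\qquad\eta=\frac{\sqrt{{\cal M}_{12}^2+{\cal M}_{13}^2}}{{\cal M}_{11}},
\end{equation}
so that $0\leq k<1$. With $a_-=(125\ {\rm GeV})^2$ and $a_+=(545\ {\rm GeV})^2$,
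the matrix $(a_+-{\cal M})({\cal M}-a_-)$ is positive semidefinite. Its first
diagonal entry gives
$\eta^2\leq(a_+/{\cal M}_{11}-1)(1-a_-/{\cal M}_{11})$. Maximizing over
${\cal M}_{11}$, we find $\eta\leq(a_+-a_-)/(2\sqrt{a_+a_-})<2.1$.

For the $D$ meson amplitudes we rotate $(\phi_2,\phi_3)$ so as to diagonalize
the block of ${\cal M}^{-1}$. This changes only the phases of the couplings.
The relevant terms are
\begin{align}
-\sqrt2\,v\,{\cal L}={}&\big\{\bar c\,[(xP_R+yP_L)\phi_2-i(xP_R-yP_L)\phi_3]\,u
+{\rm h.c.}\big\}\nonumber\\
&+m_\mu\,\bar\mu\,[\phi_1+Z(\phi_2'+i\gamma_5\phi_3')]\,\mu .\label{neutral}
\end{align}
Here $|x|=|(\hat N_u)_{cu}|$, $|y|=|(\hat N_u)_{uc}|$, and $(\phi_2',\phi_3')$
is a rotation of $(\phi_2,\phi_3)$.

Only $\bar c\gamma_5u$ contributes to $D^0\to\mu^+\mu^-$. Up to a phase, the
meson therefore acts on the scalars as the source
\[
J=\frac F{\sqrt2\,v}\,\big(0,\ x-y,\ -i(x+y)\big),\qquad
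F=\frac{f_Dm_D^2}{2(m_c+m_u)},
\]
and induces the field $\phi={\cal M}^{-1}J$. Put $\Sigma=|x|^2+|y|^2$. Then
\begin{equation}
|\phi_2|^2+|\phi_3|^2=\frac{F^2R^2}{v^2\bar m^4},\qquad
R^2\equiv(1+k^2)\Sigma-4k\,{\rm Re}(xy^*).\label{R}
\end{equation}
Since $({\cal M}\phi)_1=0$, we also have
$|\phi_1|^2\leq\eta^2(|\phi_2|^2+|\phi_3|^2)$. The scalar and pseudoscalar muon
amplitudes form the vector
$(S,P)=m_\mu(\phi_1+Z\phi_2',\,Z\phi_3')/(\sqrt2v)$, and the width is
$m_D\beta_\mu(\beta_\mu^2|S|^2+|P|^2)/8\pi$, where $\beta_\mu$ is the muon
velocity. For $Z\geq\eta$ the triangle inequality gives
\begin{equation}
\Gamma(D^0\to\mu^+\mu^-)\geq\frac{m_D\beta_\mu^3}{16\pi}
\left[\frac{Fm_\mu(Z-\eta)R}{v^2\bar m^2}\right]^2.
\end{equation}
The branching ratio is below $2.4\times10^{-9}$ at 95\% CL [15], and we neglect
the much smaller SM contribution. With $\tau_D=0.410$ ps we get
\begin{equation}
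(Z-\eta)R\leq2.8\times10^{-4}\,\bar m^2/{\rm GeV}.\label{Dmm}
\end{equation}

This limit alone loses its force for $y\simeq x$ and $k$ near 1, where $R$ is
small. Mixing closes that direction. Equation (\ref{neutral}) generates
\begin{equation}
{\cal L}_{\Delta C=2}=\frac1{2v^2\bar m^2}
\left[2xy\,O_4+k\,(x^2\tilde O_2+y^2O_2)\right],
\end{equation}
where $O_4=(\bar cP_Lu)(\bar cP_Ru)$, $O_2=(\bar cP_Lu)^2$ and
$\tilde O_2=(\bar cP_Ru)^2$. Parity gives
$\langle\tilde O_2\rangle=\langle O_2\rangle$. Let $O_3$ be the color-crossed
partner of $O_2$. The lattice matrix elements at 3 GeV are [16]
\[
\langle O_2\rangle=-0.156(8),\quad\langle O_3\rangle=0.046(3),\quad
\langle O_4\rangle=0.275(14)\quad{\rm GeV}^4 .
\]
Let $\omega=m_c(3\ {\rm GeV})/m_c(\mu)$. At leading order [17], the
combinations $O_4$, $O_2-0.066\,O_3$ and $O_2+3.82\,O_3$ scale as $\omega^2$,
$\omega^{1.21}$ and $\omega^{-1.38}$. At the scalar masses $\omega>1.5$, so
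$|\langle O_2\rangle/\langle O_4\rangle|$ is at most $0.41(3)$ there. We use
only that this ratio is below $1/2$, which implies
\begin{equation}
|M_{12}^D|\geq\frac{\langle O_4\rangle}{8v^2\bar m^2m_D}\,\big(4|xy|-k\Sigma\big).
\end{equation}
The right side does not depend on the scale, and
$\langle O_4\rangle=0.22\ {\rm GeV}^4$ at 2 GeV. To leave ample room for
cancellations against loop and long-distance effects, we require only
$2|M_{12}^D|\leq100\,\Delta m_D$, where $\Delta m_D=6.6\times10^{-15}$ GeV [13].
Then $4|xy|-k\Sigma\leq(8.3\times10^{-4}\,\bar m)^2$, and Eq.~(\ref{R}) yields
\begin{equation}
R^2\geq\Sigma-k\,(4|xy|-k\Sigma)\geq|x|^2-k\,(8.3\times10^{-4}\,\bar m)^2 .
\label{nocancel}
\end{equation}
Thus no choice of $y$ or of the neutral mass splitting can hide $x$ from both
observables. Since $ZC\leq\eta C+\max(Z-\eta,0)\,|x|$, Eqs.~(\ref{C}),
(\ref{Dmm}) and (\ref{nocancel}) give, with masses in GeV,
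\begin{equation}
ZC\leq\frac{1.1\,\eta}{\sin2\beta}+
\sqrt{(2.8\times10^{-4}\,\bar m^2)^2+k\,(8.3\times10^{-4}\,Z\bar m)^2}.\label{ZC}
\end{equation}

Equation (\ref{ZC}) weakens as the neutral scalars become heavy, but then
$\beta$ cannot be small. To see this, return to the unrotated fields and
introduce the CP-even quantities
\begin{gather*}
X_1=|\Phi_1|^2+|\Phi_2|^2-v^2,\qquad
X_2=\tan\beta\,|\Phi_1|^2-\cot\beta\,|\Phi_2|^2,\\
X_3=2\,{\rm Re}\,\Phi_1^\dagger\Phi_2 .
\end{gather*}
To first order in the fields, $X_i=\sqrt2\,v\phi_i$. Any real renormalizable
potential is a quadratic polynomial in the $X_i$ plus a multiple of
$|\Phi_1|^2|\Phi_2|^2-|\Phi_1^\dagger\Phi_2|^2$. The last expression vanishes
on neutral fields, so stationarity removes the terms linear in $X_i$. Up to a
constant, the potential is therefore
\begin{equation}
\frac1{4v^2}X^T{\cal M}X+\frac{m_H^2}{v^2}
\left(|\Phi_1|^2|\Phi_2|^2-|\Phi_1^\dagger\Phi_2|^2\right).
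\end{equation}
The coefficient of $\frac12|\Phi_2|^4$ is $\lambda_2=n^T{\cal M}n/(2v^2)$, with
$n=(1,-\cot\beta,0)$. The Cauchy--Schwarz inequality gives
$\cot^2\beta\leq(n^T{\cal M}n)({\cal M}^{-1})_{22}\leq2v^2\lambda_2/m_2^2$.
The Hermitian $s$-wave matrix has a diagonal entry of modulus
$3\lambda_2/16\pi$ [18], so (c) requires $\lambda_2\leq8\pi/3$. Hence
\begin{equation}
\cot\beta\leq713\ {\rm GeV}/m_2.\label{unit}
\end{equation}

We can now bound $W$ over the whole parameter space by dividing the range of
$m_2$ into four intervals. In each one, the lower endpoint bounds $\cot\beta$,
$1/\sin2\beta$ and $Z$ through Eqs.~(\ref{unit}) and (\ref{Z}). The upper
endpoint, together with $m_3\leq545$ GeV, bounds $\bar m$. In the first three
intervals we use Eq.~(\ref{ZC}) with $\eta\leq2.1$ and $k\leq1$, and in the last
we use Eq.~(\ref{C}). The resulting upper bounds are:
\begin{center}
\begin{tabular}{c|ccccc}
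$m_2$ (GeV)&$\cot\beta$&$1/\sin2\beta$&$Z$&$\bar m$ (GeV)&$W$ (GeV$^2$)\\ \hline
125--200&5.71&2.94&52.4&266&432\\
200--265&3.57&1.93&34.3&338&486\\
265--290&2.70&1.54&27.3&363&515\\
290--545&2.46&1.44&25.6&not used&503
\end{tabular}
\end{center}
In every case $W<(23\ {\rm GeV})^2$. Equations (\ref{master}) and (\ref{avg})
then give our main result:
\begin{align}
|{\rm Im}\,\xi|\leq|r|&\leq9\times10^{-4}+\Big(\frac{23\ {\rm GeV}}{m_H}\Big)^2,
\label{main}\\
|\overline{P^\perp_\mu}|&\leq2\times10^{-4}+\Big(\frac{11\ {\rm GeV}}{m_H}\Big)^2.
\label{mainP}
\end{align}
For $m_H=200$, 300 and 435 GeV, the bound on $|{\rm Im}\,\xi|$ is
$1.4\times10^{-2}$, $6.8\times10^{-3}$ and $3.7\times10^{-3}$. The scalar
coupling adopted in Ref. [6], $|f_S/f_+|=0.084$, corresponds to
$|r|\simeq2(m_K/m_\mu)|f_S/f_+|\simeq0.8$. Equation (\ref{main}) excludes it
for every value of $\delta$ and any $m_H>30$ GeV.

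Two special cases give more. For these we also use $\cot\beta\leq4.55$, which
follows from the range $0.22\leq\tan\beta\leq4.5$ found in Ref. [8]. First,
suppose that the leptons also satisfy (a), as in Refs. [8,9]. Then
$Z\leq\cot\beta$, and Eqs.~(\ref{C}) and (\ref{master}) give, without any $D$
meson input,
\begin{equation}
|r|\leq9\times10^{-4}+(12.2\ {\rm GeV}/m_H)^2.\label{aligned}
\end{equation}
This improves on Eq.~(\ref{kek}) for all $m_H>100$ GeV. Second, keep arbitrary
lepton couplings, but suppose that $\phi_1$ does not mix and that
$m_2=m_3\leq m_H$. Then $\eta=k=0$, and Eq.~(\ref{ZC}) gives
\begin{equation}
|r|\leq4.3\times10^{-3}+(7\ {\rm GeV}/m_H)^2.\label{deg}
\end{equation}

An example shows how much room is left. Take $\beta=\pi/4$, no mixing of
$\phi_1$, and $m_2=m_3=m_H=270$ GeV. Equation (\ref{N}) becomes
$\hat N_f=A_f\hat M_fB_f$, where $\hat M_f$ is the diagonal mass matrix,
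$A_u=VV^T$, and $A_e$, $B_e$, $B_u$ are arbitrary symmetric unitary matrices.
Let $A_e$ exchange $\mu$ and $\tau$, and let $B_e=e^{i\alpha}A_e$. Lepton flavor
is then conserved, and $\zeta_\mu=e^{i\alpha}m_\tau/m_\mu$.

Next choose the phases of the columns of $V$ so that
$|(A_u)_{ut}|=\sum_j|V_{uj}V_{tj}|\simeq0.02$. Any unit vector is a column of
some symmetric unitary matrix, so we may take the second column of $B_u$
proportional to $(1,0,\epsilon)$, with
$\epsilon=-(A_u)_{uu}m_u/[(A_u)_{ut}m_t]$. Then $y=0$, and tree-level $D$
mixing vanishes. Moreover $|w_c|\simeq1$ and $m_t|w_t|\leq0.11$ GeV. It follows
that $|x|\leq1.11$ GeV, which satisfies Eq.~(\ref{Dmm}), that $|r_B|<0.07$, and
that $|g_s|\simeq1.07$ GeV. A suitable $\alpha$ gives
${\rm Im}\,r\simeq2.7\times10^{-3}$. At this mass, therefore, the data we have
used cannot lower Eq.~(\ref{main}) by much more than a factor of three, or
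Eq.~(\ref{deg}) by more than a factor of two. We have not tested the example
against loop-induced observables or collider searches, which may reduce the
allowed polarization further.

Spontaneous breaking is essential to these bounds. With explicit CP violation
$\zeta_s$ and $\zeta_\mu$ are unrestricted by Eq.~(\ref{N}), and they can
saturate Eq.~(\ref{kek}) without affecting the $B$ and $D^0$ observables above.
Equation (\ref{r}) is then useful in the opposite direction. These two
couplings generate the operator
$\sqrt2G_F\,c_{s\mu}(\bar L_\mu\mu_R)(\bar s_RQ_s)$, where $Q_s$ is the doublet
containing $s_L$. Whatever its origin, this operator gives
$r=-\Delta c_{s\mu}/[2m_\mu(m_s-m_u)]\simeq-11.7\,c_{s\mu}$. If it acts alone,
Eq.~(\ref{kek}) implies
\begin{equation}
|{\rm Im}\,c_{s\mu}|<1.5\times10^{-3}.
\end{equation}
The neutron electric dipole moment and $D_s\to\mu\nu$ allow values of order
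$10^{-2}$, and for this reason the operator has been proposed as a source of
observable CP violation in $\eta\to\mu^+\mu^-$ [19]. The asymmetry computed
there, $|A_L|=4.1\times10^{-2}\,|{\rm Im}\,c_{s\mu}|$, is now limited to about
$6\times10^{-5}$. This is five times smaller than the statistical sensitivity
estimated in that work for the REDTOP experiment.

In conclusion, spontaneous CP violation ties the scalar amplitude in
$K^+_{\mu3}$ to the fermion masses and to CP-conserving $B$ and $D$ observables.
Under assumptions (a)--(c), this replaces the estimate
$\overline{P^\perp_\mu}\leq10^{-1}$ of Ref. [6] by Eq.~(\ref{mainP}), which is
about $1.5\times10^{-3}$ at $m_H=300$ GeV and $8\times10^{-4}$ at $m_H=435$ GeV.
The bound improves on the direct measurement for $m_H>190$ GeV, and for
$m_H>100$ GeV in the scenarios of Refs. [8,9]. For lighter charged scalars the
direct limit remains in general the stronger one, and flavor-changing down-type
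couplings are not covered. Conversely, an observation of
$|{\rm Im}\,\xi|\simeq10^{-2}$ would require a charged Higgs boson lighter than
about 240 GeV in this model.

\vspace{1em}
\noindent{\bf References}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item J. J. Sakurai, Phys. Rev. 109, 980 (1958); R. Garisto and G. Kane,
Phys. Rev. D 44, 2038 (1991).
\item V. P. Efrosinin, I. B. Khriplovich, G. G. Kirilin and Yu. G. Kudenko,
Phys. Lett. B 493, 293 (2000).
\item M. Abe et al. (KEK-E246), Phys. Rev. Lett. 93, 131601 (2004);
Phys. Rev. D 73, 072005 (2006).
\item G. L\'opez Castro, L. L\'opez-Lozano and A. Rosado, Phys. Rev. D 80,
096004 (2009); Q. M. U. Salam and I. Ahmed, arXiv:2611.03375.
\item G. B\'elanger and C. Q. Geng, Phys. Rev. D 44, 2789 (1991); M. Kobayashi,
T.-T. Lin and Y. Okada, arXiv:hep-ph/9507225.
\item J. J. Godina Nava, arXiv:hep-ph/9510353.
\item F. L. Bezrukov, D. S. Gorbunov and Yu. G. Kudenko, Eur. Phys. J. C 30,
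487 (2003).
\item U. Nierste, M. Tabet and R. Ziegler, Phys. Rev. Lett. 125, 031801 (2020).
\item T. Mondal and K. Yagyu, arXiv:2610.24404.
\item G. L\'opez Castro, R. Mart\'\i nez and J. H. Mu\~noz,
arXiv:hep-ph/9804368; A. Crivellin, C. Greub and A. Kokulu, Phys. Rev. D 87,
094031 (2013); W.-S. Hou, M. Kohda, T. Modak and G.-G. Wong, arXiv:1903.03016.
\item M. Gonz\'alez-Alonso and J. Martin Camalich, JHEP 12 (2016) 052.
\item N. Cabibbo and A. Maksymowicz, Phys. Lett. 9, 352 (1964).
\item S. Navas et al. (Particle Data Group), Phys. Rev. D 110, 030001 (2024).
\item M. T. Prim et al. (Belle), Phys. Rev. D 101, 032007 (2020); Belle and
Belle II Collaborations, arXiv:2602.09800.
\item CMS Collaboration, arXiv:2506.06152.
\item A. Bazavov et al. (Fermilab Lattice and MILC), arXiv:1706.04622.
\item M. Ciuchini et al., Nucl. Phys. B 523, 501 (1998); A. J. Buras, M. Misiak
and J. Urban, Nucl. Phys. B 586, 397 (2000).
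\item I. F. Ginzburg and I. P. Ivanov, Phys. Rev. D 72, 115010 (2005).
\item P. Sanchez-Puertas, arXiv:1810.13228 and arXiv:1909.07491.
\end{enumerate}

\end{document}
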